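\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-3em}Tomaszewski's inequality for uniforms on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the analogue of Tomaszewski's conjecture for sums of random vectors uniform on Euclidean spheres, with the sharp constant $\frac12$, in every dimension $d \geq 2$. In high dimensions we also find the sharp constant for the opposite event, with a deficit term of optimal order.
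\end{abstract}

\section{Introduction}

How likely is a weighted sum of independent random signs to lie within one standard deviation of zero, and how likely is it to lie outside? Both questions have a long history (see \cite{BNR, BH, Guy, HiKw, HK, Ole}), and both now have sharp answers \cite{HP, KeKl}. When the signs are replaced by random vectors uniform on a Euclidean sphere, the sharp moment inequalities are well understood \cite{BC, CST, JTT, KK}, but for these two probabilities only non-sharp bounds seem to be known \cite{CLT, KR}. We settle the first question for all spheres, and the second for spheres of high dimension.

\subsection{New results}

Throughout, $|\cdot|$ is the Euclidean norm on $\R^d$, the random vectors $\xi, \xi_1, \xi_2, \dots$ are independent and uniform on $S^{d-1}$, and $Z$ is a centred Gaussian vector with covariance $\frac1d I_d$.

\begin{theorem}\label{thm:half}
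Let $d \geq 2$ and $n \geq 1$. For all nonzero reals $a_1, \dots, a_n$ with $\sum_{j=1}^n a_j^2 = 1$, we have
\begin{equation}\label{eq:half}
\p{\Big|\sum_{j=1}^n a_j\xi_j\Big| \leq 1} \geq \frac12,
\end{equation}
with equality if and only if $n = 2$.
\end{theorem}

\emph{Remark.} For $d=2$, the theorem says that a complex linear form is bounded in modulus by its $L_2$ norm on at least half of the torus $\mathbb{T}^n$. Conditioning on lengths, we also get
\[
\p{\Big|\sum_{j=1}^n X_j\Big|^2 \leq \sum_{j=1}^n |X_j|^2} \geq \frac12
\]
for arbitrary independent rotationally invariant random vectors $X_j$ in $\R^d$.

Our second result concerns the opposite event.

\begin{theorem}\label{thm:gauss}
There is a universal constant $d_0$ with the following property. For all $d \geq d_0$, $n \geq 1$ and reals $a_1, \dots, a_n$ with $\sum_{j=1}^n a_j^2 = 1$, we have
\begin{equation}\label{eq:gauss}
\p{\Big|\sum_{j=1}^n a_j\xi_j\Big| \geq 1} \geq \p{|Z| \geq 1} + \frac{1}{12\sqrt d}\sum_{j=1}^n a_j^4.
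\end{equation}
\end{theorem}

\emph{Remark.} By the central limit theorem, the constant $\p{|Z| \geq 1}$ is best possible. It equals $\frac12 - \frac{1+o(1)}{3\sqrt{\pi d}}$ as $d \to \infty$, so the case $n=2$ shows that the order $d^{-1/2}$ of the deficit is optimal too. We have not computed $d_0$. We expect $\p{|Z| \geq 1}$ to be the best constant for every $d \geq 2$, but we do not prove this.

\subsection{Previous work}

For $d=1$, inequality \eqref{eq:half} was conjectured by Tomaszewski (see \cite{Guy}). Holzman and Kleitman \cite{HK} obtained the constant $\frac38$, which stood until the work of Boppana and Holzman \cite{BH}, and Keller and Klein \cite{KeKl} proved the conjecture. Together with their theorem, ours gives \eqref{eq:half} in all dimensions. For the opposite event and $d=1$, Oleszkiewicz \cite{Ole} obtained the constant $\frac1{10}$. The optimal one is $\frac7{32}$, as conjectured by Hitczenko and Kwapie\'n \cite{HiKw} and proved by Hollom and Portier \cite{HP}.

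For $d \geq 2$, K\"onig and Rudelson \cite{KR} needed such an estimate to bound noncentral sections of the cube and the polydisc. They showed that the probability in \eqref{eq:gauss} is at least $\frac{2\sqrt3-3}{3+4/d}$, with improvements for $d = 3, 4$. Their argument rests on a fourth moment inequality of Veraar \cite{Ver}, which applies equally to the event in \eqref{eq:half}. All of these constants are below $0.155$. Chasapis, Liu and Tkocz \cite{CLT} gave dimension-free bounds for matrix coefficients. We are not aware of an earlier sharp bound for either event in any dimension $d \geq 2$. Note that \eqref{eq:half} does not follow from the case of signs by conditioning on the lines $\R\xi_j$. For three planar vectors of equal length at angles of $120^\circ$, the corresponding probability over the signs is $\frac14$.

Our method comes from the paper of Jakimiuk, Tang and Tkocz \cite{JTT} on Khinchin inequalities with a deficit, which builds on \cite{BC, KK}. They run Lindeberg's swapping argument \cite{Lin}, reduce each local change to a one-dimensional problem by rotational invariance, and keep track of what it gains. We use this scheme in both proofs, and Lemma \ref{lm:move} below is theirs. The new ingredient is to swap the increments of the \emph{squared norm} and to test against odd functions. This is related in spirit to Hajek's comparison of diffusions \cite{Haj} and to van Zwet's mean--median criterion \cite{vZ}. In the plane, we treat small coefficients by Fourier analysis and large ones directly, a familiar division which is also used in \cite{KeKl}.

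\section{Proofs}

By symmetry, we assume that all $a_j$ are positive. We write $\theta = \scal{\xi}{e}$ for a fixed unit vector $e$, and
\[
S_k = \sum_{j=1}^k a_j\xi_j, \qquad m_k = \sum_{j=1}^k a_j^2, \qquad M_k = |S_k|^2 - m_k, \qquad S = S_n.
\]

\subsection{Overview}

We have $M_1 = 0$ and $M_k = M_{k-1} + 2a_k\scal{S_{k-1}}{\xi_k}$. Thus, conditionally on $\xi_1, \dots, \xi_{k-1}$, the variable $M_k$ has the law of
\begin{equation}\label{eq:step}
M_{k-1} + s_k(M_{k-1})\,\theta, \qquad \text{where } s_k(x) = 2a_k\sqrt{m_{k-1}+x}.
\end{equation}
Since $\theta$ has a density, induction shows that $M_k$ has no atoms for $k \geq 2$, and that $S_k \neq 0$ almost surely.

Theorem \ref{thm:half} says that $M_n$ is at least as likely to be negative as positive. If every $s_k(M_{k-1})$ were replaced by the constant $s_k(0)$, then $M_n$ would be symmetric. We make these replacements one at a time, starting from the last. Each swap shortens the steps taken from positive positions and lengthens those taken from negative ones. For an odd test function which is concave on the positive half-line, the two effects have the same sign. When $d \geq 3$, this class of functions is preserved from one swap to the next. When $d=2$, a single swap suffices if some coefficient is large, and otherwise the sum is close enough to Gaussian.

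For Theorem \ref{thm:gauss}, we move the coefficients towards the diagonal, two at a time. The gain from one move is an average of a bi-Laplacian. It has no pointwise sign here, so we evaluate it by an Edgeworth expansion that is uniform in the coefficients.

\subsection{Main lemmas}

Let $\cC$ be the class of odd Lipschitz functions $\phi\colon \R \to \R$ which are concave on $[0,\infty)$. For $s \geq 0$, put $T_s\phi(x) = \E\phi(x+s\theta)$.

\begin{lemma}\label{lm:cone}
Let $d \geq 3$ and $\phi \in \cC$. Then $T_s\phi \in \cC$ for every $s \geq 0$. Moreover, $s \mapsto T_s\phi(x)$ is nonincreasing when $x \geq 0$ and nondecreasing when $x \leq 0$.
\end{lemma}
\begin{proof}
Clearly $T_s\phi$ is odd and Lipschitz. The function $\phi'$ is even and nonincreasing on $(0,\infty)$. Hence, wherever the derivatives exist,
\begin{equation}\label{eq:reflect}
\phi'(x+y) \leq \phi'(x-y), \qquad x, y \geq 0.
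\end{equation}
For $x \geq 0$, this shows that $\phi(x+y)+\phi(x-y)$ is nonincreasing in $y \geq 0$. Therefore
\[
T_s\phi(x) = \tfrac12\E\big[\phi(x+s|\theta|)+\phi(x-s|\theta|)\big]
\]
is nonincreasing in $s$. The case $x \leq 0$ follows by oddness.

It remains to check concavity. The projection of $\xi$ onto $\R^3$ is rotationally invariant. By Archimedes' theorem, $\theta$ thus has the law of $\varrho U$, where $U$ is uniform on $[-1,1]$ and $\varrho > 0$ is independent of $U$. For fixed $y > 0$, the derivative of $x \mapsto \E\phi(x+yU)$ equals
\[
\frac{\phi(x+y)-\phi(x-y)}{2y},
\]
which is nonincreasing in $x \geq 0$ by \eqref{eq:reflect}. We take $y = s\varrho$ and average over $\varrho$.
\end{proof}

The swapping argument now gives an inequality for the whole class $\cC$.

\begin{lemma}\label{lm:swap}
Let $d \geq 3$. For every $k \geq 1$ and every $\phi \in \cC$, we have $\E\phi(M_k) \leq 0$.
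\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, we have $\phi(M_1) = \phi(0) = 0$. Let $k \geq 2$. Since $s_k(x) - s_k(0)$ has the sign of $x$, Lemma \ref{lm:cone} gives
\[
T_{s_k(x)}\phi(x) \leq T_{s_k(0)}\phi(x), \qquad x \geq -m_{k-1}.
\]
By \eqref{eq:step}, it follows that $\E\phi(M_k) \leq \E\, T_{s_k(0)}\phi(M_{k-1})$. The right hand side is nonpositive by the inductive hypothesis, because $T_{s_k(0)}\phi \in \cC$.
\end{proof}

By a \emph{move} we mean replacing two nonnegative coefficients by two others with the same sum of squares and a larger product. A move does not increase the largest coefficient. Any unit vector of nonnegative coefficients, padded with zeros to length $N$, can be brought to $(N^{-1/2}, \dots, N^{-1/2})$ by finitely many moves. The effect of a move is given by the following formula.

\begin{lemma}[Jakimiuk, Tang and Tkocz \cite{JTT}]\label{lm:move}
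Let $\Psi \in C^4(\R^d)$ and $\tau > 0$. For $a, b \geq 0$ with $a^2+b^2 = \tau$ and $ab = u$, put $h(u) = \E\Psi(a\xi_1+b\xi_2)$. Then, for $0 < u < \tau/2$,
\[
h'(u) = \frac{u}{d^2(d+2)}\,\E\,\Delta\Delta\Psi(r\xi), \qquad r^2 = R_1^2R_2^2(\tau + 2u\tilde\theta).
\]
Here $R_1, R_2, \tilde\theta, \xi$ are independent, $R_1$ and $R_2$ have distribution functions $t^d$ and $t^{d+2}$ on $[0,1]$, and $\tilde\theta$ is a coordinate of a uniform vector on $S^{d+1}$.
\end{lemma}
\begin{proof}
Let $g(t) = \E\Psi(\sqrt t\,\xi)$, so that $h(u) = \E g(\tau+2u\theta)$. The integration by parts formula $\E[\theta f(\theta)] = \frac1d\E f'(\tilde\theta)$, from the proof of \cite[Lemma 6]{JTT}, gives $h'(u) = \frac{4u}{d}\E g''(\tau+2u\tilde\theta)$. Lemma 3 of \cite{JTT}, written in polar coordinates, states that $g''(t) = \frac{1}{4d(d+2)}\E\,\Delta\Delta\Psi(R_1R_2\sqrt t\,\xi)$.
\end{proof}

\subsection{An auxiliary lemma}

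This subsection is needed only for Theorem \ref{thm:gauss}. All constants $C$, and those implied by $O(\cdot)$, are universal. Let $n \geq 2$. For coefficients which need not be normalised, put
\[
e_2 = \sum_{i<j} a_i^2a_j^2, \qquad e_3 = \sum_{i<j<k} a_i^2a_j^2a_k^2, \qquad \kappa = \frac{e_3}{e_2^{3/2}}, \qquad \sigma^2 = \E M_n^2 = \frac{4e_2}{d}.
\]
The quantity $\kappa$ is scale invariant. Suppose that $\sum a_j^2 = 1$ and let $t^2 = \sum a_j^4$, with $0 < t < 1$. Then $\sum a_j^6 \leq t^3$, so $2e_2 = 1-t^2$ and $6e_3 \leq 1-3t^2+2t^3 = (1-t)^2(1+2t)$. Consequently,
\begin{equation}\label{eq:kappa}
\frac92\kappa^2 \leq \frac{(1-t)(1+2t)^2}{(1+t)^3} = 1 - t^2\,\frac{3+5t}{(1+t)^3} \leq 1 - t^2.
\end{equation}

Let $\Phi$ be the standard normal distribution function and let $\gamma = \Phi'$.

\begin{lemma}\label{lm:edge}
Let $d \geq 342$. For all $n \geq 2$ and all positive coefficients, the distribution function $F$ of $M_n/\sigma$ is of class $C^4$, and
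\[
\sup_{x \in \R}\Big|F^{(l)}(x) - \Phi^{(l)}(x) + \frac{\kappa}{\sqrt d}\Phi^{(l+3)}(x)\Big| \leq Cd^{-2/3}, \qquad l = 0, 1, \dots, 4.
\]
\end{lemma}
\begin{proof}
Let $\varphi$ and $\chi$ be the characteristic functions of $M_n/\sigma$ and $\sqrt d\,\theta$, respectively.

\emph{Step 1: decay.} Let $L = 84$. The density of $\sqrt d\,\theta$ is $c_d(1-x^2/d)_+^{(d-3)/2}$ with $c_d \leq 1$. Since $d \geq 4L+6$, its $L$th derivative is bounded by $C(1+|x|)^Le^{-x^2/4}$. Integrating by parts, we get $|\chi(t)| \leq C|t|^{-L}$.

We also need a known bound on negative moments (see \cite{BC, CST}), whose proof we recall. For $\delta > 0$ and $w(x) = |x|^2+\delta$, we have
\[
-\Delta w^{-L/2} = L(d-L-2)w^{-L/2-1} + L(L+2)\delta w^{-L/2-2}.
\]
Both terms on the right are superharmonic, as $d \geq L+6$. By Lemma \ref{lm:move}, applied conditionally on the remaining summands, moves do not decrease $\E w(S)^{-L/2}$. The central limit theorem, followed by $\delta \downarrow 0$, gives
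\begin{equation}\label{eq:neg}
\E|S|^{-L} \leq m_n^{-L/2}\,\E|Z|^{-L} \leq Cm_n^{-L/2}.
\end{equation}

Split the summands into two groups, with sums $A$ and $B$, so that $\E|A|^2\,\E|B|^2 \geq e_2/2$. This is possible because a uniformly random split gives $e_2/2$ on average. Given $|A|$ and $|B|$, the variable $M_n$ is a constant plus a copy of $2|A||B|\theta$. Applying \eqref{eq:neg} to $A$ and to $B$, we obtain
\begin{equation}\label{eq:decay}
|\varphi(\omega)| \leq \E\Big|\chi\Big(\frac{\omega|A||B|}{\sqrt{e_2}}\Big)\Big| \leq C|\omega|^{-L}.
\end{equation}

\emph{Step 2: expansion.} Since $Z$ has the law of $|Z|\xi$, we have $e^{-t^2/2} = \E\chi(t|Z|)$. The second derivative of $y \mapsto \cos\sqrt y$ is bounded by $\frac1{12}$, and $\E(\sqrt d\,\theta)^4 \leq 3$. So the second derivative of $y \mapsto \chi(\sqrt y)$ is bounded by $\frac14$. As $|Z|^2$ has mean $1$ and variance $2/d$, Taylor's formula gives
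\begin{equation}\label{eq:chi}
|\chi(t) - e^{-t^2/2}| \leq \frac{t^4}{4d}.
\end{equation}

For $k \geq 2$, put
\[
w_k = \frac{a_k^2m_{k-1}}{e_2}, \qquad W_k = \sum_{j=2}^k w_j, \qquad \eta_k = \frac{M_{k-1}}{m_{k-1}},
\]
and let $W_1 = 0$. Then $W_n = 1$ and $\E M_k^2 = \sigma^2W_k \leq 2m_k^2/d$. In particular, $\E\eta_k^2 \leq 2/d$. Let $\varphi_k(\omega) = \E e^{i\omega M_k/\sigma}$. By \eqref{eq:step},
\[
\varphi_k(\omega) = \E\Big[e^{i\omega M_{k-1}/\sigma}\,\chi\big(\omega\sqrt{w_k(1+\eta_k)}\big)\Big].
\]
We use \eqref{eq:chi} and expand the resulting exponential to first order in $\eta_k$. With $E_k = \E\big[\eta_ke^{i\omega M_{k-1}/\sigma}\big]$, this gives
\[
\varphi_k(\omega) = e^{-\omega^2w_k/2}\Big(\varphi_{k-1}(\omega) - \tfrac12\omega^2w_kE_k\Big) + O\Big(\frac{\omega^4w_k}{d}\Big).
\]
Since $\varphi_1 = 1$, iteration yields
\begin{equation}\label{eq:telescope}
\varphi(\omega) = e^{-\omega^2/2} - \frac{\omega^2}{2}\sum_{k=2}^n w_ke^{-\omega^2(1-W_{k-1})/2}E_k + O\Big(\frac{\omega^4}{d}\Big).
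\end{equation}

As $|E_k| \leq \sqrt{2/d}$, the function $D(\omega) = \varphi(\omega) - e^{-\omega^2/2}$ is $O((1+\omega^4)d^{-1/2})$. Moreover, $|D''| \leq 2$. Comparing $D'$ with a difference quotient of step $d^{-1/4}$, we find that $D'(\omega) = O((1+\omega^4)d^{-1/4})$. In other words,
\[
\E\Big[\frac{M_n}{\sigma}e^{i\omega M_n/\sigma}\Big] = i\omega e^{-\omega^2/2} + O\big((1+\omega^4)d^{-1/4}\big).
\]
This holds for all coefficients. For $k \geq 3$, we apply it to $(a_1, \dots, a_{k-1})$ at the point $\omega\sqrt{W_{k-1}}$, and multiply by $\sigma\sqrt{W_{k-1}}/m_{k-1} \leq \sqrt{2/d}$. The result is
\[
E_k = i\omega\,\frac{\sigma W_{k-1}}{m_{k-1}}\,e^{-\omega^2W_{k-1}/2} + O\big((1+\omega^4)d^{-3/4}\big),
\]
which is trivially true for $k=2$ as well. Finally,
\[
\sum_{k=2}^n w_k\frac{\sigma W_{k-1}}{m_{k-1}} = \frac{\sigma}{e_2}\sum_{k=2}^n a_k^2W_{k-1} = \frac{\sigma e_3}{e_2^2} = \frac{2\kappa}{\sqrt d}.
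\]
Thus \eqref{eq:telescope} becomes
\begin{equation}\label{eq:expansion}
\varphi(\omega) = e^{-\omega^2/2}\Big(1 - \frac{i\kappa\omega^3}{\sqrt d}\Big) + O\big(\omega^2(1+\omega^4)d^{-3/4}\big).
\end{equation}

\emph{Step 3: inversion.} By \eqref{eq:decay}, $F$ is of class $C^4$. The main term in \eqref{eq:expansion} is the Fourier--Stieltjes transform of $\Phi - \kappa d^{-1/2}\Phi'''$. So it suffices to integrate the modulus of the error in \eqref{eq:expansion} against $|\omega|^{l-1}$. Put $\Omega = d^{1/120}$. The range $|\omega| \leq \Omega$ contributes $O(\Omega^{10}d^{-3/4})$. By \eqref{eq:kappa} and \eqref{eq:decay}, the range $|\omega| > \Omega$ contributes $O(\Omega^{4-L})$. Both terms are $O(d^{-2/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

When $n=1$, the probability equals $1$. When $n=2$, the variable $M_2 = 2a_1a_2\scal{\xi_1}{\xi_2}$ is symmetric and has no atoms, so the probability equals $\frac12$. From now on $n \geq 3$, and we show that $\p{|S| \leq 1} > \frac12$.

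\emph{Case 1: $d \geq 3$.} Let $G(x) = 2\p{\theta \leq x} - 1$. The density of $\theta$ is proportional to $(1-x^2)^{(d-3)/2}$ on $(-1,1)$. Hence $G \in \cC$, and $G$ is strictly increasing on $[-1,1]$. For $x > -m_{n-1}$ with $x \neq 0$, we have $x/s_n(x) < x/s_n(0)$. By \eqref{eq:step} and Lemma \ref{lm:swap},
\[
\p{M_n > 0} - \p{M_n < 0} = \E\, G\Big(\frac{M_{n-1}}{s_n(M_{n-1})}\Big) \leq \E\, G\Big(\frac{M_{n-1}}{s_n(0)}\Big) \leq 0.
\]
The first inequality is strict provided that $\p{0 < |M_{n-1}| < s_n(0)} > 0$. This is indeed the case. The variable $M_{n-1}$ has no atoms, and it is a continuous function of mean zero on the connected space $(S^{d-1})^{n-1}$, so $0$ belongs to its support.

\emph{Case 2: $d=2$ and $\max_j a_j^2 \geq \frac15$.} Say $a_n^2 \geq \frac15$. Put
\[
\alpha = \frac{a_n}{\sqrt{m_{n-1}}} \geq \frac12, \qquad R = \frac{|S_{n-1}|}{\sqrt{m_{n-1}}}.
\]
Let $A(v) = \arcsin v$ for $|v| \leq 1$, and $A(v) = \frac\pi2\operatorname{sgn} v$ otherwise. Then $\p{\theta \leq v} = \frac12 + \frac1\pi A(v)$, and \eqref{eq:step} gives
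\[
\p{|S| \leq 1} = \frac12 + \frac1\pi\E\, A\Big(\frac{1-R^2}{2\alpha R}\Big).
\]
Since $\E R^2 = 1$ and $R$ has no atoms, the following claim finishes this case.

\textbf{Claim.} If $\alpha \geq \frac12$, $r > 0$ and $r \neq 1$, then $A\big(\frac{1-r^2}{2\alpha r}\big) > \frac{1-r^2}{2\alpha}$.

For $r < 1$, we use that $A(v) \geq \min\{v, \frac\pi2\}$ for $v \geq 0$, and that $\frac{1-r^2}{2\alpha} < 1$. For $r > 1$, put $v = \frac{r^2-1}{2\alpha r}$ and $w = \min\{v,1\}$. We have to show that $A(v) < rv$. The Taylor coefficients of $\arcsin$ are nonnegative, so
\[
A(v) = \arcsin w \leq w\Big(1 + \Big(\frac\pi2-1\Big)w^2\Big).
\]
On the other hand, by the concavity of the square root,
\[
r = \alpha v + \sqrt{1+\alpha^2v^2} \geq \frac{w^2}{2} + \sqrt{1+\frac{w^2}{4}} \geq 1 + \frac{\sqrt5-1}{2}\,w^2.
\]
As $\frac{\sqrt5-1}{2} > \frac\pi2-1$, the claim follows.

\emph{Case 3: $d=2$ and $\max_j a_j^2 < \frac15$.} We use Kluyver's formula
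\[
\p{|S| \leq 1} = \int_0^\infty J_1(s)\Pi(s)\,\dd s, \qquad \Pi(s) = \prod_{j=1}^n J_0(a_js),
\]
together with the following classical properties of Bessel functions (for all of these, see \cite{Wat}).
\begin{itemize}
\item For $u > 0$, we have $J_0(u) \geq 1-u^2/4$ and $|J_0(u)| \leq \sqrt{2/(\pi u)}$.
\item For $0 \leq u \leq 2.4$, the product formula gives $0 \leq J_0(u) \leq e^{-u^2/4}$.
\item The first two positive zeros of $J_1$ are $z = 3.83..$ and $7.01..$. The successive maxima of $|J_1|$ decrease and the second one is $0.346..$, so $|J_1| \leq 0.35$ on $[z,\infty)$.
\end{itemize}

Let $0 \leq s \leq \sqrt{20}$. Since $5a_j^2 \leq 1$, Bernoulli's inequality gives
\[
J_0(a_js) \geq 1-\frac{a_j^2s^2}{4} \geq \Big(1-\frac{s^2}{20}\Big)^{5a_j^2},
\]
and so $\Pi(s) \geq (1-s^2/20)^5$. The function $J_1$ is nonnegative on $[0,z]$ and nonpositive on $[z,\sqrt{20}]$. Integrating its power series term by term, we get
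\begin{align*}
\int_0^z J_1\Pi &\geq \int_0^{\sqrt{20}} J_1(s)\Big(1-\frac{s^2}{20}\Big)^5\dd s = \sum_{k=0}^\infty \frac{(-1)^k\,5^{k+1}\,5!}{(k+1)!\,(k+6)!} \\
&\geq \frac56 - \frac{25}{84} + \frac{125}{2016} - \frac{625}{72576} > 0.589.
\end{align*}

Now let $s \geq z$ and $u_1 = s/\sqrt5$. The function $\lambda(u) = \frac{\log(\pi u/2)}{2u^2}$ is bounded above by $\frac{\pi^2}{16e} < \frac14$ and is decreasing for $u \geq 2$. Hence
\[
|J_0(u)| \leq e^{-\lambda(u_1)u^2}, \qquad 0 \leq u \leq u_1.
\]
Indeed, for $u \leq 2.4$ this follows from $|J_0(u)| \leq e^{-u^2/4}$, and for $u \geq 2.4$ it follows from $|J_0(u)| \leq \sqrt{2/(\pi u)} = e^{-\lambda(u)u^2}$. Taking $u = a_js$ and multiplying over $j$, we obtain
\[
|\Pi(s)| \leq e^{-\lambda(u_1)s^2} = \Big(\frac{2\sqrt5}{\pi s}\Big)^{5/2} \leq 2.42\,s^{-5/2}.
\]
Therefore
\[
\int_z^\infty |J_1\Pi| \leq 0.35\cdot 2.42\cdot\frac23\cdot 3.83^{-3/2} < 0.076,
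\]
and $\p{|S| \leq 1} > 0.513$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:gauss}}

For $n=1$, the left hand side of \eqref{eq:gauss} equals $1$, while $\p{|Z| \geq 1} \leq \frac12$ by Theorem~\ref{thm:half} and the central limit theorem. So let $n \geq 2$. Then $|S|$ has no atoms, and our goal is
\begin{equation}\label{eq:goal}
\p{|Z| \leq 1} - \p{|S| \leq 1} \geq \frac{1}{12\sqrt d}\sum_{j=1}^n a_j^4.
\end{equation}
We assume that $d \geq 342$. The argument depends on a small universal constant $\e \in (0,\frac17)$, which is fixed in Case 1.

\emph{Case 1: $\max_j a_j^2 \leq \e$.} Consider a move on two coefficients, say $a_1$ and $a_2$, one of which may be zero. Put
\[
\tau = a_1^2+a_2^2 \leq 2\e, \qquad V = \sum_{j \geq 3} a_j\xi_j, \qquad \Psi(x) = \p{|x+V| \leq 1}.
\]
The sum $V$ has at least five nonzero terms, and the characteristic function of each decays with exponent $\frac{d-1}{2}$. Thus $V$ has a $C^4$ density and $\Psi \in C^4$. Lemma \ref{lm:move} applies, with $h(a_1a_2) = \p{|S| \leq 1}$.

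\textbf{Claim.} We have $h'(u) = \frac{u}{\sqrt d}\Big(\frac{2}{\sqrt\pi} + O(\e) + O(d^{-1/6})\Big)$.

To prove the claim, first fix $r > 0$ with $r^2 \leq 2\tau$. Let $p$ be the density of $r\xi+V$ and let $q$ be the density of $|r\xi+V|^2$. They are related by $q(|x|^2) = \frac12|S^{d-1}||x|^{d-2}p(x)$. By the divergence theorem,
\begin{align*}
\E\,\Delta\Delta\Psi(r\xi) = \int_{|x| \leq 1}\Delta\Delta p &= 16\Big(y^{d/2+1}\big(y^{1-d/2}q(y)\big)''\Big)'\Big|_{y=1} \\
&= 16\Big(q'''(1) - (d-4)q''(1) + \frac{(d-2)(d-4)}{4}q'(1)\Big).
\end{align*}
We apply Lemma \ref{lm:edge} to the coefficients $(r, a_3, a_4, \dots)$, with zeros omitted. For them,
\[
v := 2\sqrt{e_2} = \sqrt2 + O(\e), \qquad \kappa = \frac{\sqrt2}{3} + O(\e), \qquad \sigma = \frac{v}{\sqrt d}.
\]
We take $\e$ small enough that $1 \leq v \leq 2$. The sum of their squares is $1+r^2-\tau$. With $\delta = \sqrt d\,(r^2-\tau)$, we thus have $q^{(l)}(1) = \sigma^{-l-1}F^{(l+1)}(-\delta/v)$. Lemma \ref{lm:edge} now gives
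\begin{equation}\label{eq:bilap}
\frac{\E\,\Delta\Delta\Psi(r\xi)}{16d^{5/2}} = -\frac{\gamma''(\delta/v)}{v^3} - \frac{\kappa\,\gamma''''(\delta/v)}{4v^2} - \frac{\sqrt d}{4}\cdot\frac{\gamma'(\delta/v)}{v^2} + O(d^{-1/6}).
\end{equation}

Next, we average over the random radius $r$ of Lemma \ref{lm:move}, which satisfies $r^2 \leq 2\tau$. Put $\delta_0 = 2u\sqrt d\,\tilde\theta$. Since $2u \leq \tau$ and $\E(1-R_1^2R_2^2) = \frac{4}{d+4}$, we have
\[
\E|\delta_0| \leq \tau, \qquad \E|\delta-\delta_0| \leq \frac{8\tau}{\sqrt d}.
\]
In particular, $\E|\delta| = O(\e)$. As $\gamma''(0) = -\gamma(0)$ and $\gamma''''(0) = 3\gamma(0)$, the first two terms on the right of \eqref{eq:bilap} together have mean
\[
\gamma(0)\Big(2^{-3/2} - \frac{\sqrt2}{8}\Big) + O(\e) = \frac{1}{8\sqrt\pi} + O(\e).
\]
For the third term, let $v_0$ be the value of $v$ at $r^2 = \tau$. Then $v^2-v_0^2 = 4(1-\tau)\delta/\sqrt d$, so $\E|v-v_0| = O(\e/\sqrt d)$. The function $(v,\delta) \mapsto v^{-2}\gamma'(\delta/v)$ is Lipschitz on $[1,2]\times\R$. It is odd in $\delta$, and $\delta_0$ is symmetric. Hence
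\[
\E\,\frac{\gamma'(\delta/v)}{v^2} = \E\,\frac{\gamma'(\delta_0/v_0)}{v_0^2} + O\Big(\frac{\e}{\sqrt d}\Big) = O\Big(\frac{\e}{\sqrt d}\Big),
\]
and the third term has mean $O(\e)$. Inserting these estimates into Lemma \ref{lm:move} proves the claim.

Since $2/\sqrt\pi > 1$, we can fix $\e$ so that $h'(u) \geq u/\sqrt d$ for all $d$ above a universal threshold. A move which raises the product from $u_1$ to $u_2$ then raises $\p{|S| \leq 1}$ by at least $\frac{u_2^2-u_1^2}{2\sqrt d}$. It lowers $\sum a_j^4$ by exactly $2(u_2^2-u_1^2)$, and it preserves the condition $\max_j a_j^2 \leq \e$. Summing over the moves that lead to the diagonal vector of length $N \geq n$, we get
\[
\p{\Big|\frac{1}{\sqrt N}\sum_{j=1}^N \xi_j\Big| \leq 1} - \p{|S| \leq 1} \geq \frac{1}{4\sqrt d}\Big(\sum_{j=1}^n a_j^4 - \frac1N\Big).
\]
Letting $N \to \infty$ gives \eqref{eq:goal}.

\emph{Case 2: $\max_j a_j^2 > \e$.} Lemma \ref{lm:edge} with $l=0$ gives
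\[
\p{|S| \leq 1} = \frac12 + \frac{\kappa}{\sqrt{2\pi d}} + O(d^{-2/3}).
\]
For equal coefficients and $n \to \infty$, we have $\kappa \to \sqrt2/3$, and so
\[
\p{|Z| \leq 1} = \frac12 + \frac{1}{3\sqrt{\pi d}} + O(d^{-2/3}).
\]
Let $t^2 = \sum a_j^4$, so that $t^2 > \e^2$. By \eqref{eq:kappa},
\[
\p{|Z| \leq 1} - \p{|S| \leq 1} \geq \frac{1-\sqrt{1-t^2}}{3\sqrt{\pi d}} - Cd^{-2/3} \geq \frac{t^2}{6\sqrt{\pi d}} - Cd^{-2/3}.
\]
Since $6\sqrt\pi < 12$ and $\e$ is universal, \eqref{eq:goal} holds for all $d$ above a universal threshold. We take $d_0$ to be the larger of the thresholds from the two cases. \hfill\qed

\end{document}
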